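# Flow of charge and heat in weakly magnetized QCD matter beyond the BGK model: A leading-log approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have calculated the electrical, Hall, thermal and Hall-type thermal conductivities of three-flavour QCD matter at finite chemical potential in a weak magnetic field. The leading-logarithmic QCD collision integral is used in place of a model kernel, so momentum is conserved, the gluons are dynamical and no relaxation time is assumed. The four coefficients are obtained in closed form for any ratio of the cyclotron and collision frequencies. Their error obeys a bound that is independent of the field and is below 2.6% at vanishing chemical potential. In the dense limit the kinetic equation is solved exactly, and the heat conductivities are expressed through the trigamma function. At zero density, the recoil of the medium raises the large-field electrical conductivity by a factor of about 5.7. We have also proved that the weak-field Hall conductivity has the sign of $\mu B$, that the thermal Hall effect has no term linear in $B$, and that the open-circuit Lorenz number grows as $B^2$.

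## 1 Introduction

Noncentral heavy ion collisions produce the quark-gluon plasma (QGP) together with a magnetic field [1]. The field makes the flow of charge and heat anisotropic. Across the field, this flow is described by the electrical conductivity ($\sigma_{el}$), the Hall conductivity ($\sigma_H$), the thermal conductivity ($\kappa$) and the Hall-type thermal conductivity ($\kappa_H$).

In the weak field regime, these coefficients were calculated in the relaxation time approximation (RTA) in [2]. Shaikh, Rath, Dash and Panda [3] replaced the RTA by the number-conserving Bhatnagar-Gross-Krook (BGK) kernel [4], and reported enhancements of $\sigma_{el}$ and $\kappa$ by factors of 2.72 and 1.42. Later studies have used the modified RTA of [5] (see [6]), the exact RTA correlators [7], and the method of moments for model gases [8, 9]. In all these works the relaxation time or the cross section is an input.

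The QCD collision integral has been used mainly without a magnetic field. Arnold, Moore and Yaffe obtained the conductivity and flavour diffusion at small chemical potential [10], and the leading-log kernel was written in Fokker-Planck form in [11]. Finite density was treated at leading log in [12]. Recently, it has been treated numerically at leading order for QCD [13] and for QED [14]. With a magnetic field, the QCD kernel has been applied to the shear viscosity [15] and to the longitudinal conductivity in a strong field [16]. A related study of magnetotransport exists for graphene [17]. To our knowledge, the transverse and Hall conductivities of the QGP have not been derived from the QCD kernel.

In this paper, we carry out this derivation at leading log. We use the two-moment expansion familiar from classical plasma theory [18], and control its error by a strengthened Cauchy-Schwarz inequality, a tool from numerical analysis [19]. The acceleration of the fluid is treated as in [13, 14].

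Section 2 sets up the kinetic equation and gives the closed-form solution with its error bound. Section 3 discusses the results for a hot medium, and section 4 contains the exact solution for a dense medium. Section 5 applies the results to the Hall effects and the Wiedemann-Franz law. Section 6 is a summary.

**Notations and conventions**: The three flavours are massless and have a common chemical potential $\mu$, so the medium is electrically neutral. We write $x=p/T$ and $m=\mu/T$. The index $f$ labels flavours, $a$ labels the six quark and antiquark species, and $g$ labels gluons. Species $a$ has quark number $\eta_a=\pm1$ and charge $eq_a$, with $q_f=(\frac23,-\frac13,-\frac13)$. We define
$$f_a=\frac1{e^{x-\eta_am}+1},\quad f_g=\frac1{e^x-1},\quad t_a=\tanh\frac{x-\eta_am}2,\quad t_g=\coth\frac x2,\quad \theta_a=\tanh\frac{\eta_am}2 .$$
For each species $w=-df/dx$, so that $w'=-wt$, and $\langle\phi,\psi\rangle=\int_0^\infty x^3w\,\phi\psi\,dx$. The moments $I_k=\int_0^\infty x^kw\,dx$ are $I_k^a=-k!\,\mathrm{Li}_k(-e^{\eta_am})$ and $I^g_k=k!\,\zeta(k)$. The net quark density is $n$, the enthalpy density is $\mathcal H$, and $h=\mathcal H/n$. The field points along the third axis, and a transverse vector is written as the complex number $V_1+iV_2$.

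## 2 Charge and heat transport properties of a magnetized QCD medium: A leading-log approach

An electric field or a gradient changes the distribution function of each species by
$$\delta f=w\,\frac{\mathbf p\cdot\mathbf u(x)}{T},\tag{1}$$
where $\mathbf u(x)$ is a momentum-dependent drift velocity.

The BGK kernel $-(\delta f-f_{eq}\,\delta n/n_{eq})/\tau$ cannot improve on the RTA for this problem. The perturbation (1) is odd in $\mathbf p$, so $\delta n=0$ and the two kernels coincide. In particular, the correction terms of [3] come from momentum integrals of functions proportional to $v_x$ or $v_y$, and these integrals vanish. The two enhancement factors quoted above should therefore equal one.

We turn instead to the QCD kernel. We take $eB$ of order $g^4T^2\ln(1/g)$. The Lorentz force then competes with collisions, while the scattering amplitudes and the phase space are unaffected [15]. The linearized collision integral is specified by the quadratic form (see appendix A)
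$$\mathcal D(u)=\sum_a\big[\mathcal A_a(u_a-U)+\mathcal C_a(u_a-u_g)\big]+6\,\mathcal A_g(u_g-U),\tag{2}$$
$$\mathcal A(\phi)=\int_0^\infty x^2w\big[(x\phi)'^2+2\phi^2\big]dx,\qquad \mathcal C_a(\phi)=c\,\langle(t_g-\theta_a)\phi,\phi\rangle_a,\qquad c=\frac29 .\tag{3}$$
The terms $\mathcal A$ describe soft gluon exchange, and the terms $\mathcal C_a$ describe quark-gluon conversion. The constant $U$ is the recoil velocity of the scatterers, and is fixed by making $\mathcal D$ stationary. The collision scale and the dimensionless field are
$$\gamma=\frac{g^4\ln(1/g)}{4\pi}\Big(T^2+\frac{\mu^2}{\pi^2}\Big),\qquad b=\frac{eB}{\gamma}.\tag{4}$$

Since $\mathbf B\times\mathbf u$ is represented by $iBu$, the Boltzmann equation becomes
$$\begin{aligned}A_a(u_a-U)+c(t_g-\theta_a)(u_a-u_g)+ibq_au_a&=s_a+\lambda x,\\ A_g(u_g-U)+\frac c6\sum_a(t_a+\theta_a)(u_g-u_a)&=\frac49\lambda x.\end{aligned}\tag{5}$$
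Here $A\phi=-x\phi''-4\phi'+t(x\phi)'$, and the sources are
$$\gamma s_a=eq_aE-\eta_aT\nabla(\mu/T),\qquad \gamma\lambda=-\nabla T-T\dot u_{\rm fluid}.$$
Momentum balance, including the force $\mathbf J\times\mathbf B$, fixes $\lambda$. It acts as the Lagrange multiplier of the Landau frame condition.

The electric current, the quark current and the energy flux are $eT^3\ell_Q/\pi^2$, $T^3\ell_N/\pi^2$ and $T^4\ell_P/\pi^2$, where
$$\ell_Q(u)=\sum_aq_a\langle1,u_a\rangle_a,\qquad \ell_N(u)=\sum_a\eta_a\langle1,u_a\rangle_a,\qquad \ell_P(u)=\sum_a\langle x,u_a\rangle_a+\frac83\langle x,u_g\rangle_g .$$
The only zero mode of $\mathcal D$ is the uniform boost $\mathbf 1$, in which $u_a=u_g=U=1$. It satisfies $\ell_Q(\mathbf 1)=0$, $\ell_N(\mathbf 1)=\pi^2n/T^3$ and $\ell_P(\mathbf 1)=\pi^2\mathcal H/T^4$.

Let $X$ be the space of states $(u_a,u_g,U)$ with finite $\mathcal D$ and $\ell_P=0$. We denote the bilinear form of (2) by $\mathcal D(u,\phi)$, and put $\|u\|^2=\mathcal D(u,\bar u)$. For a unit source of type $\alpha=Q$ or $N$, eq. (5) reads
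$$Z(u_\alpha,\phi)\equiv\mathcal D(u_\alpha,\phi)+ib\,\mathcal M(u_\alpha,\phi)=\ell_\alpha(\phi)\quad\text{for all }\phi\in X,\tag{6}$$
with $\mathcal M(u,\phi)=\sum_aq_a\langle u_a,\phi_a\rangle_a$.

Integration by parts gives $\mathcal A(\phi)=\int x^4w\,\phi'^2dx+\langle t\phi,\phi\rangle$. Hence
$$\mathcal A(\phi)\ge\langle t\phi,\phi\rangle,\qquad \mathcal A(\phi)\ge\langle 2\phi/x,\phi\rangle .\tag{7}$$
A convex combination of these inequalities controls $\langle\phi,\phi\rangle$, so $\mathcal M$ and the currents are bounded on $X$. Moreover, $\mathrm{Re}\,Z(u,\bar u)=\|u\|^2$. By the Lax-Milgram lemma, eq. (6) has a unique solution for every real $b$, analytic in $b$. We define the symmetric response matrix $K_{\alpha\beta}=\ell_\alpha(u_\beta)$.

### 2.1 Charge transport properties (electrical conductivity and Hall conductivity)

Comparing the current with $J^i=(\sigma_{el}\delta^{ij}+\sigma_H\epsilon^{ij})E_j$, we get
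$$\sigma_{el}-i\sigma_H=\frac{e^2T^3}{\pi^2\gamma}K_{QQ}.\tag{8}$$
Charge conjugation makes $\sigma_H$ odd in $\mu$, so it vanishes at $\mu=0$. The conductivity along the field is the value of (8) at $b=0$.

### 2.2 Heat transport properties (thermal conductivity and Hall-type thermal conductivity)

In the Landau frame, the heat flow is $-h$ times the quark current. The Gibbs-Duhem relation gives $-T\nabla(\mu/T)=(h/T)(\nabla T-T\nabla P/\mathcal H)$. The coefficients of this combination of gradients at $E=0$ are therefore
$$\kappa-i\kappa_H=\frac{h^2T^2}{\pi^2\gamma}K_{NN}.\tag{9}$$
If the electric field instead adjusts itself so that no electric current flows, we obtain the open-circuit coefficients
$$\kappa^\circ-i\kappa_H^\circ=\frac{h^2T^2}{\pi^2\gamma}\Big(K_{NN}-\frac{K_{QN}^2}{K_{QQ}}\Big)=\frac{T^4}{\pi^2\gamma}\,\ell_P(u^\circ).\tag{10}$$
Here $m\neq0$, and $u^\circ$ solves $Z(u^\circ,\phi)=\ell_P(\phi)$ on the space $X^\circ$ of states with $\ell_Q=\ell_N=0$.

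To obtain the second equality, test eq. (5) with $\mathbf 1$ for a unit $N$ source and $\ell_Q(u)=0$. This gives $\lambda=-T/h$. Then subtract from $u$ the multiple of $\mathbf 1$ that makes $\ell_N$ vanish. Since $\mathcal M(\mathbf 1,\phi)=\ell_Q(\phi)$, the result is $\lambda u^\circ$, and its energy flux gives (10).

### 2.3 Closed-form solution and its accuracy

Let $V\subset X$ consist of the states in which the drift of every species is linear, $u=y^0+y^1x$, with arbitrary $U$. In the basis $(1,x)$, the forms $\langle\cdot,\cdot\rangle$, $\mathcal A$ and $\mathcal C_a$ are
$$\mathsf M=\begin{pmatrix}I_3&I_4\\I_4&I_5\end{pmatrix},\quad \mathsf A=\begin{pmatrix}3I_2&4I_3\\4I_3&6I_4\end{pmatrix},\quad (\mathsf C_a)_{jk}=\frac{c\,\big(I^a_{4+j+k}+I^g_{4+j+k}\big)}{2(4+j+k)\cosh^2(m/2)},\tag{11}$$
where $j,k=0,1$. With $\mathsf e=(1,0)^T$, eq. (6) restricted to $V$ gives
$$y_a=(\mathsf A_a+\mathsf C_a+ibq_a\mathsf M_a)^{-1}\big[\mathsf M_a(s_a,\lambda)^T+U\mathsf A_a\mathsf e+\mathsf C_ay_g\big].\tag{12}$$
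The four remaining numbers $y_g^0,y_g^1,U,\lambda$ follow from the linear equations
$$\begin{gathered}6\mathsf A_g(y_g-U\mathsf e)+\sum_a\mathsf C_a(y_g-y_a)=\tfrac83\mathsf M_g(0,\lambda)^T,\\ \mathsf e^T\Big[\sum_a\mathsf A_a(y_a-U\mathsf e)+6\mathsf A_g(y_g-U\mathsf e)\Big]=0,\qquad (0,1)\Big[\sum_a\mathsf M_ay_a+\tfrac83\mathsf M_gy_g\Big]=0.\end{gathered}\tag{13}$$
Taking $s_a=q_a$ or $s_a=\eta_a$ gives states $v_Q$ or $v_N$, and we set $K^V_{\alpha\beta}=\ell_\alpha(v_\beta)$. All the conductivities then become rational functions of $b$, whose coefficients are built from polylogarithms.

Our main result is that this solution is accurate uniformly in the field. *For every $m$ there is a constant $\epsilon(m)<1$ such that, for all real $b$,*
$$\boxed{\ \big|K_{\alpha\beta}-K^V_{\alpha\beta}\big|\le\frac{\epsilon}{1-\epsilon}\sqrt{\mathrm{Re}\,K^V_{\alpha\alpha}\;\mathrm{Re}\,K^V_{\beta\beta}}\ }\tag{14}$$
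*The same relative bound holds for $\kappa^\circ-i\kappa^\circ_H$. The constant satisfies*
$$\epsilon(0)\le\frac1{40},\qquad \epsilon(m)\le e^{2|m|}\big[0.159+0.32\,(e^{|m|}-1)\big]^2 .\tag{15}$$

To prove (14), we choose a complement of $V$ that neither the sources nor the Lorentz force can reach. Put $x_g=I^g_5/I^g_4$ and $Y=A_g(x-x_g)$. Let $W$ consist of the states $\delta$ with $U=0$ and
$$\langle1,\delta_a\rangle_a=\langle x,\delta_a\rangle_a=0,\qquad \langle x,\delta_g\rangle_g=\langle Y,\delta_g\rangle_g=0 .\tag{16}$$
No nonzero linear function obeys these conditions. For gluons, the first condition selects the multiples of $x-x_g$, and the second excludes them because $\mathcal A_g(x-x_g)>0$. Thus $X=V\oplus W$. The functionals $\ell_Q$, $\ell_N$, $\ell_P$ vanish on $W$, and $\mathcal M(V,W)=0$.

We define
$$\sqrt\epsilon=\sup_{v\in V,\ \delta\in W}\frac{|\mathcal D(v,\delta)|}{\|v\|\,\|\delta\|}.\tag{17}$$
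This number does not involve $b$. It is less than one because $V$ is finite dimensional, $W$ is closed and $V\cap W=0$. For $\phi=\phi_V+\delta$, it gives $\|\phi\|^2\ge(1-\epsilon)\|\delta\|^2$.

The error $r_\alpha=u_\alpha-v_\alpha$ satisfies $Z(r_\alpha,\phi_V)=0$. Therefore
$$Z(r_\alpha,\phi)=\ell_\alpha(\delta)-Z(v_\alpha,\delta)=-\mathcal D(v_\alpha,\delta),$$
and the magnetic term has dropped out. It follows that
$$|Z(r_\alpha,\phi)|\le\sqrt{\frac{\epsilon}{1-\epsilon}}\;\|v_\alpha\|\,\|\phi\| .$$
The choice $\phi=\bar r_\alpha$ gives $\|r_\alpha\|\le\sqrt{\epsilon/(1-\epsilon)}\,\|v_\alpha\|$. Since $Z$ is symmetric,
$$K_{\alpha\beta}-K^V_{\alpha\beta}=Z(u_\alpha,r_\beta)=Z(r_\alpha,r_\beta).$$
Together with $\|v_\alpha\|^2=\mathrm{Re}\,K^V_{\alpha\alpha}$, this proves (14).

The same proof applies in $X^\circ$, because $W\subset X^\circ$ and (17) is unchanged by adding $\mathbf 1$ to $v$. The estimates (15) are derived in appendix B, which also gives an explicit bound at any $m$.

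## 3 Results and discussions

At $m=0$ the solution simplifies. Let $\mathsf R=\mathsf A_a+\mathsf C_a$. Define $\mathsf S$ so that $6\,y^T\mathsf Sy$ is the minimum of $\mathcal D$ on $V$ when all six $y_a$ equal $y$. From (11),
$$\mathsf M=\begin{pmatrix}5.40926&22.72879\\22.72879&116.65437\end{pmatrix},\quad \mathsf R=\begin{pmatrix}6.28771&26.99448\\26.99448&163.07798\end{pmatrix},\quad \mathsf S=\begin{pmatrix}35.7149&174.0419\\174.0419&894.9589\end{pmatrix}.$$

For a real source, write $y_f=o_f-ik_f$ for quarks and $y_{\bar f}=-o_f-ik_f$ for antiquarks. The part $o_f$ is odd under charge conjugation and obeys $\mathsf Ro_f+bq_f\mathsf Mk_f=s_f\,\mathsf j$, where $\mathsf j=\mathsf M\mathsf e$. The even part $k_f$ is driven by $bq_f\mathsf Mo_f$. Its flavour average responds through $\mathsf S^{-1}$, and the remainder through $\mathsf R^{-1}$. Eliminating $k_f$, we get
$$\begin{aligned}K^V_{QQ}&=2\,\mathsf j^T\Big(\mathsf E_2^{-1}-\frac{b^2}3\Delta\Big)^{-1}\mathsf j,\\ K^V_{NN}&=2\,\mathsf j^T\Big[\mathsf E_0+\frac{b^2}3\mathsf E_1\Delta\Big(1-\frac{b^2}3\mathsf E_2\Delta\Big)^{-1}\mathsf E_1\Big]\mathsf j,\end{aligned}\tag{18}$$
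where
$$\mathsf E_l=\sum_fq_f^{\,l}\big(\mathsf R+b^2q_f^2\,\mathsf M\mathsf R^{-1}\mathsf M\big)^{-1},\qquad \Delta=\mathsf M(\mathsf R^{-1}-\mathsf S^{-1})\mathsf M .$$
By (14) and (15), both expressions have a relative error of at most $1/39$ at every field.

At $b=0$, and to leading order in $m$, they give
$$\sigma_0=\frac{7.91\,e^2T}{g^4\ln(1/g)},\qquad \kappa_0=\frac{136.6\,T^6}{\mu^2\gamma}.\tag{19}$$
As a check, keeping only $y^0$ gives the flavour diffusion constant $2^43^6\zeta(3)^2/[\pi^3(36+\pi^2)\,g^4T\ln(1/g)]$. This is the one-term result of [10] for three flavours.

The matrix $\Delta$ describes the recoil of the medium. Quarks and antiquarks carrying a current are deflected to the same side by the field, and they then move together against the gluons. This is the analogue of the ambipolar drift in a partially ionized gas. It is absent when each species relaxes independently towards a static bath, as in the RTA and BGK models. Table 1 shows its size.

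**Table 1.** Field dependence at $m\to0$, from eq. (18).

| $b$ | 0 | 1 | 3 | 10 | $b\to\infty$ |
|---|---|---|---|---|---|
| $\sigma_{el}/\sigma_0$ | 1 | 0.900 | 0.612 | 0.215 | $34.5/b^2$ |
| $\sigma_{el}/\sigma_0$ with $\Delta=0$ | 1 | 0.809 | 0.359 | 0.056 | $6.07/b^2$ |
| $\kappa/\kappa_0$ | 1 | 0.867 | 0.511 | 0.153 | $\propto b^{-2}$ |

At large $b$, the recoil raises $\sigma_{el}$ by the factor $\mathsf S_{00}/\mathsf R_{00}=5.7$, which is far outside the error bound.

At finite density, the second estimate in (15) limits the error to 4.8% for $|\mu|\le0.1\,T$ and to 8.6% for $|\mu|\le0.2\,T$. Equation (14) bounds the error of each Hall coefficient by a fraction of the corresponding dissipative coefficient. It does not fix the relative error of a very small Hall coefficient.

## 4 Dense medium and the transport coefficients

### 4.1 Exact solution in the degenerate limit

For $m\to\infty$, eq. (5) can be solved without truncation. The limit is taken within the leading-log theory, which requires $\ln(1/g)\gg\ln m$. Charge and heat respond at very different fields, $b\sim1/m$ and $b\sim m$, respectively.

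At fixed $bm$, we obtain (see appendix C)
$$\sigma_{el}-i\sigma_H=\frac{e^2\mu^4}{3\pi^2\gamma T}\left[\frac1{1+ibm/6}+o(1)\right].\tag{20}$$
At fixed $z_f=q_fb/m$, we obtain
$$\boxed{\ \kappa^\circ-i\kappa^\circ_H=\frac{\mu^2T^2}{\pi^2\gamma}\left[\sum_f\frac{\pi^2/3-F(z_f)}{iz_f}+\frac{\big(\sum_fF(z_f)\big)^2}{6+i\sum_fz_fF(z_f)}+o(1)\right]}\tag{21}$$
where
$$F(z)=\frac{\psi'(\frac12+\alpha)}{\alpha},\qquad \alpha=\sqrt{\tfrac14+iz},\tag{22}$$
and $\psi'$ is the trigamma function.

### 4.2 Results and discussions

The charge response (20) has a single Drude pole. The heat response (21) has branch points, so no finite set of relaxation times reproduces it. The second term of (21) comes from the recoil velocity $U$.

At zero field, the bracket in (21) equals $12\zeta(3)+2\pi^2+\pi^4/6=50.40$. The two-moment solution amounts to replacing $F(z)$ by $(3/\pi^2+iz)^{-1}$. It gives $\pi^4/2=48.70$, which is 3.4% lower, and it has the correct behaviour $F\simeq1/(iz)$ at large $z$.

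## 5 Applications

The statements proved in this section hold for the full equation (5), without truncation.

### 5.1 Electric and thermal Hall effects

Expanding (6), we have $K_{\alpha\alpha}(b)=K_{\alpha\alpha}(0)-ib\,\mathcal M(u_\alpha,u_\alpha)+O(b^2)$, with $u_\alpha$ evaluated at $b=0$.

Since $\sum_fq_f=0$, the zero-field solution for the electric source is $u_f=q_fu_+$, $u_{\bar f}=-q_fu_-$ and $u_g=U=0$. Here $\pm$ refers to quarks and antiquarks, and $L_\pm u_\pm=1$ with $L_\pm=A_\pm+c(t_g-\theta_\pm)$. Using $\sum_fq_f^3=2/9$,
$$\sigma_H=\frac{2e^2T^3}{9\pi^2\gamma}\,b\,\big[\langle u_+,u_+\rangle_+-\langle u_-,u_-\rangle_-\big]+O(b^3).\tag{23}$$

*The bracket in (23) has the sign of $\mu$ at every density.* To see this, note first that the quadratic form of $L_\pm$ does not increase under $u\to|u|$. Hence $L_\pm^{-1}$ preserves positivity, and $u_\pm>0$.

Next, put $\chi=xu$ and $j=x^2w\chi'$. The equation $Lu=1$ becomes
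$$j'=x^2w\,(P\chi-1),\qquad P=\frac2{x^2}+\frac{c(t_g-\theta)}x,$$
where $P$ is positive and decreasing. Finiteness of $\mathcal A(u)$ forces $j\to0$ at both ends. On a maximal interval with $j<0$, the function $P\chi$ would decrease, so $j'$ could change sign only from positive to negative. Then $j$ could not vanish at both endpoints. Thus $\chi'\ge0$.

For $m>0$, it follows that
$$L_+(u_+-u_-)=(t_--t_+)\chi_-'+2c\,\theta_+u_-\ge0 .$$
So $u_+\ge u_-$. As $w_+>w_-$, the bracket is positive. The case $m<0$ follows by charge conjugation.

Inserting the two-moment solution in (23) and using $dI_k/dm=kI_{k-1}$ gives the estimate $\sigma_H\simeq0.353\,bm\,\sigma_0$ for small $b$ and $m$.

For the heat source, the zero-field solution is the same for all flavours. Hence $\mathcal M(u_N,u_N)\propto\sum_fq_f=0$, and $K_{QN}(0)=0$. Also $K(-b)=\overline{K(b)}$, so $K_{QN}^2/K_{QQ}$ is real at order $b^2$. Therefore
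$$\kappa_H=O(b^3),\qquad \kappa^\circ_H=O(b^3).\tag{24}$$

### 5.2 Wiedemann-Franz law and Lorenz number

Let $u_*\in X$ minimize $\mathcal D$ subject to $u_a=1$ for all $a$. In this state all quarks drift together and the gluons flow backwards. Since $\ell_Q(\phi)=\mathcal M(u_*,\phi)$, the substitution $u_Q=(u_*+r)/(ib)$ turns (6) into
$$Z(r,\phi)=-\mathcal D(u_*,\phi).$$
Thus $\|r\|\le\|u_*\|$ and $\mathcal M(r,\phi)=O(1/b)$. Any weak limit of $r$ as $b\to\infty$ therefore has no quark components. For test states without quark components, $\mathcal D(r,\phi)=-\mathcal D(u_*,\phi)=0$ by minimality. So $r$ tends weakly to zero.

In the same way, weak limits of $u_N$ have no quark components, so $K_{NN}\to0$. Neutrality gives $\mathcal M(u_*,u_*)=0$, and hence
$$b^2K_{QQ}=\mathcal D(u_*+r,u_*)\to\mathcal D(u_*),\qquad ibK_{QN}\to\ell_N(\mathbf 1).$$
Inserting these limits in (8) and (10), we find for every $\mu\ne0$
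$$B^2\sigma_{el}\to\frac{\gamma T^3}{\pi^2}\mathcal D(u_*),\qquad T\,B^2\sigma_{el}\,\kappa^\circ\to\mathcal H^2 .\tag{25}$$

The open-circuit thermal conductivity thus saturates, because the field does not confine the gluons. The product of the two conductivities is fixed by thermodynamics, whereas the Wiedemann-Franz law would fix their ratio. A relation of this form is known in the hydrodynamics of neutral Dirac fluids [17, 20]. Here it holds when the cyclotron frequency is much larger than the collision frequency.

Taking $m\to0$ after $b\to\infty$, the two-moment value $\mathcal D(u_*)\simeq6\mathsf S_{00}$ gives
$$\kappa^\circ\simeq20.0\,\frac{T^4}{\gamma},\qquad \frac{\kappa^\circ}{T\sigma_{el}}\simeq0.92\,\frac{b^2}{e^2}.\tag{26}$$

## 6 Summary

We have derived the four transverse conductivities of a weakly magnetized QGP from the leading-log QCD collision integral. Equations (11)–(13) give them at any chemical potential and any $b$. Equation (14) bounds the truncation error uniformly in the field, and eqs. (20) and (21) give the exact dense limit. The BGK kernel leaves the RTA conductivities unchanged, whereas the recoil required by momentum conservation changes $\sigma_{el}$ by a large factor.

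The error bounds concern the solution of the leading-log kinetic equation. They do not include corrections in $1/\ln(1/g)$, which can be large at realistic coupling, or the effects of quark masses. The simple estimate (15) is useful only for small $\mu/T$. At intermediate densities the bound (B.2) has to be evaluated, which we have not done here.

## Appendix A: Derivation of equation (2)

Put $\varphi=\mathbf p\cdot\mathbf u/T$. At leading log, soft gluon exchange gives the relativistic Landau form [10, 11], proportional to
$$\frac12\sum_{r,s}\nu_rC_r\nu_sC_s\int_{\mathbf p,\mathbf k}w_rw_s\,\mathcal U^{ij}\,(\partial_i\varphi_r-\partial_i\varphi_s)(\partial_j\varphi_r-\partial_j\varphi_s),$$
$$\mathcal U^{ij}=(1-\hat{\mathbf p}\cdot\hat{\mathbf k})\,\delta^{ij}+\hat p^i\hat k^j+\hat k^i\hat p^j .$$
The sums run over all species, with degeneracies $\nu_r$ and Casimirs $C_r$.

The gradient of $\varphi$ is even in momentum, so only $\delta^{ij}$ survives in both the diagonal and the cross terms. The form is then a variance, proportional to
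$$\min_{\mathbf U}\sum_r\nu_rC_r\int_{\mathbf p}w_r\,|\nabla\varphi_r-\mathbf U/T|^2 .$$
The angular average gives $\mathcal A(u_r-U)$. The relative weight of gluons is $\nu_gC_A/(\nu_aC_F)=6$. The quark momentum diffusion constant is $\gamma T$, where $\gamma=g^2C_Fm_D^2\ln(1/g)/(8\pi)$ [11] and $m_D^2=\frac32g^2(T^2+\mu^2/\pi^2)$. This gives (4).

Soft quark exchange converts species $a$ into a gluon with the same momentum $p$. At the same time, a partner of momentum $k$ undergoes $g\to a$ or $\bar a\to g$. At logarithmic accuracy, the kernel is independent of the angle between the two momenta [10, 11]. The cross terms between them therefore vanish for the perturbation (1).

With $f_0=(1+e^{-\eta_am})^{-1}$, the statistical factors obey
$$f_a(1+f_g)=f_0(f_a+f_g),\qquad f_g(1-f_a)=(1-f_0)(f_a+f_g),\qquad f_{\bar a}(1+f_g)=(1-f_0)(f_{\bar a}+f_g).$$
The integral over the partner is $\int k\,dk\,(f_a+f_{\bar a}+2f_g)=(\pi^2T^2+\mu^2)/2$. This has the same dependence on $\mu$ as $m_D^2$, so it cancels against $\gamma$. The remaining weight is
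$$2f_0(1-f_0)(f_a+f_g)=w_a(t_g-\theta_a)=w_g(t_a+\theta_a).$$
Its coefficient is therefore the one at $\mu=0$ [10, 11], namely $c=C_Fg^2T^2/(4m_D^2)=2/9$.

## Appendix B: Derivation of equation (15)

For $v\in V$, put $d_a=v_a-v_g$ and $\chi_a=x(v_a-U)$. For $\delta\in W$, integration by parts gives
$$\mathcal D(v,\delta)=\sum_a\langle\rho_a,\delta_a\rangle_a+6\langle\rho_g,\delta_g\rangle_g,$$
$$\rho_a=t_a\chi_a'+c\,t_gd_a,\qquad \rho_g=A_g(v_g-U)-\frac c6\sum_a(t_a+\theta_a)d_a .\tag{B.1}$$
By (16), linear functions can be subtracted from $\rho_a$, and multiples of $x$ and $Y$ can be subtracted from $\rho_g$. The Cauchy-Schwarz inequality and (7) then give
$$\epsilon\le\max_{v\in V}\frac{\mathcal E(v)}{\mathcal D(v)},\qquad \mathcal E(v)=\min\left[\frac12\sum_a\int x^4w_a\rho_a^2\,dx+6\int\frac{x^3w_g}{t_g}\rho_g^2\,dx\right],\tag{B.2}$$
where the minimum is over these subtractions. This is a finite eigenvalue problem at any $m$.

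**Zero chemical potential.** Here $t_a=t=1/t_g$ and $w_a=w=w_gt^2$. All the required integrals follow from
$$\int x^kwt=kI_{k-1},\qquad \int x^kwt^2=\tfrac13\big[I_k+2k(k-1)I_{k-2}\big],$$
$$\int x^kw_gt_g=kI^g_{k-1},\qquad \int x^kw_gt=k!\,(1-2^{-k-1})\,\zeta(k+1).$$
The Gram matrix of $(t,\,xt,\,t_g,\,xt_g)$ in the weight $x^4w$, after projecting out $1$ and $x$, is
$$\Gamma_q=\begin{pmatrix}0.07739&0.09491&-0.13843&-0.16861\\0.09491&0.15225&-0.14037&-0.22444\\-0.13843&-0.14037&0.28918&0.28958\\-0.16861&-0.22444&0.28958&0.37660\end{pmatrix}.$$
We have $x_g=4.79029$ and $Y=2xt_g-4-x_gt_g$. The Gram matrix of $(t_g,\,t,\,xt)$ in the weight $x^3w_gt$, after projecting out $x$ and $Y$, is
$$\Gamma_g=\begin{pmatrix}0.11819&-0.15613&0.03717\\-0.15613&0.20757&-0.05809\\0.03717&-0.05809&0.08960\end{pmatrix}.$$

Both $\mathcal D$ and $\mathcal E$ are invariant under permutations of the six species, so there are two sectors to check. Below, $\Gamma[\cdots]$ denotes the quadratic form of $\Gamma$.

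In the first sector, $\sum_ay_a=0$ and $y_g=U=0$. Each species contributes $y^T\mathsf Ry$ to $\mathcal D$. It contributes $\frac12\Gamma_q[y^0,2y^1,cy^0,cy^1]$ to $\mathcal E$, a form with matrix
$$\begin{pmatrix}0.01507&0.05213\\0.05213&0.21405\end{pmatrix}.$$
The trace of $\mathsf R^{-1}$ times this matrix is below $0.0034$, and it bounds $\mathcal E/\mathcal D$.

In the second sector, all $y_a$ equal $y$. Put $\xi=(y^0-U,\ y^1,\ y_g^0-U,\ y_g^1)$ and $d=y-y_g$. Since $A_g(v_g-U)=(\xi_3+x_g\xi_4)t_g+\xi_4Y$, we have
$$\frac{\mathcal E}6=\frac12\Gamma_q[\xi_1,2\xi_2,cd^0,cd^1]+\Gamma_g[\xi_3+x_g\xi_4,-cd^0,-cd^1].$$
The matrix of $(\mathcal D/40-\mathcal E)/6$ in the variables $\xi$ is
$$\begin{pmatrix}0.1319&0.6256&-0.0665&-0.3146\\0.6256&3.8585&-0.1526&-0.6642\\-0.0665&-0.1526&0.2144&0.4426\\-0.3146&-0.6642&0.4426&1.7590\end{pmatrix}.$$
Its Gaussian pivots are approximately $0.13$, $0.89$, $0.15$ and $0.12$. They are positive by a margin much larger than the rounding error. Hence $\mathcal E\le\mathcal D/40$ in both sectors.

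**Finite chemical potential.** We keep the coefficients of $v$ fixed, and mark the forms at $m=0$ by a subscript 0. Since $|\partial_m\ln w_a|\le1$, the ratio $w_a/w$ lies between $e^{-|m|}$ and $e^{|m|}$. The conversion weight equals $\sqrt{w_aw_g}/\cosh(m/2)$. It follows that $\mathcal D\ge e^{-|m|}\mathcal D_0$, and that the weights in (B.2) grow by at most $e^{|m|}$.

The changes in (B.1) follow from $t_a=(t-\theta_a)/(1-\theta_at)$, which gives
$$|t_a-t|\le\tfrac12(e^{|m|}-1)(1-t^2),\qquad t_a+\theta_a-t=\theta_a\,t\,t_a .$$
We measure them with the weights at $m=0$. Since $x(1-t^2)<0.9$, the change of $\rho_a$ has squared norm at most $0.102\,(e^{|m|}-1)^2\mathcal A_0(v_a-U)$. By the Cauchy-Schwarz inequality, the change of $\rho_g$ has squared norm at most $c\tanh^2(m/2)\sum_a\mathcal C_0(d_a)$, and $c\tanh^2(m/2)\le0.056\,(e^{|m|}-1)^2$.

The total is at most $0.32^2(e^{|m|}-1)^2\mathcal D_0$. The triangle inequality now gives
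$$\sqrt{\mathcal E}\le e^{|m|/2}\big[40^{-1/2}+0.32\,(e^{|m|}-1)\big]\sqrt{\mathcal D_0},$$
which proves (15).

## Appendix C: Derivation of equations (20) and (21)

We first need a Poincaré inequality that is uniform in $m$. The operator $-(x^2w_a)^{-1}\partial_x\,x^2w_a\,\partial_x$ can be factorized in the standard way [21]. Its nonzero spectrum is that of
$$-\partial_x^2+\frac2{x^2}-\frac{t_a}x+\frac14 .$$
Since $t_a\le1$, this operator is bounded below by the hydrogen $2p$ level, $\frac14-\frac1{16}$. If $\bar\chi$ denotes the mean in the weight $x^2w_a$, then
$$\int x^2w_a|\chi-\bar\chi|^2dx\le\frac{16}3\int x^2w_a|\chi'|^2dx .\tag{C.1}$$
In the rest of this appendix, $\chi_f=xu_f$ is regarded as a function of $y=x-m$. We write $w=\frac14\,\mathrm{sech}^2(y/2)$ and $t=\tanh(y/2)$.

**Heat transport.** The $d$ and $s$ components of $u^\circ$ are equal by uniqueness. The conditions $\ell_Q=\ell_N=0$ therefore make each flavour current vanish. The antiquark weights are $O(e^{-m})$, so the means $\bar\chi_f$ are exponentially small compared with $\|u^\circ\|+|U|$.

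From (7), $|\langle1,u_f-U\rangle_f|\le Cm^2\|u^\circ\|$, which gives $|U|\le C\|u^\circ\|/m$. Then (C.1) gives $|\ell_P(u^\circ)|\le Cm\|u^\circ\|$. Since $\|u^\circ\|^2=\mathrm{Re}\,\ell_P(u^\circ)$, we get $\|u^\circ\|\le Cm$.

Thus $U$ is bounded, and $\chi_f$ and $\chi_f'$ are bounded in $L^2(x^2w\,dx/m^2)$. We pass to a weakly convergent subsequence. These bounds also control the tails of all the integrals below. The gluons contribute only $O(m)$ to $\ell_P$ and to the equation for $U$.

We test the equation for $u^\circ$ with $\phi_f=(\omega(y)-\bar\omega)/x$, where $\omega$ is smooth and compactly supported. We also test it with a variation of $U$. The conversion terms are exponentially small for these test states. Dividing by $m^2$ and taking the limit, we find
$$(H+iz_f)\chi_f=y+Ut,\qquad \sum_f\Big(\int w\chi_f'\,dy-3U\Big)=0,\qquad \frac{\ell_P}{m^2}\to\sum_f\int wy\chi_f\,dy,\tag{C.2}$$
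with $H=-\partial_y^2+t\,\partial_y$ and $\int w\chi_f\,dy=0$. The limiting problem is coercive, so its solution is unique and the whole sequence converges.

Let $(\cdot,\cdot)$ denote the bilinear product with weight $w\,dy$, and put $G=(H+iz)^{-1}$. Differentiating $(H+iz)\chi=y$ gives
$$(-\partial_y^2+\alpha^2)(\sqrt w\,\chi')=\sqrt w .$$
The Green function is $e^{-\alpha|y|}/(2\alpha)$, and the autocorrelation of $\sqrt w$ is $s/(2\sinh\frac s2)$. Therefore
$$(t,Gy)=\int w\chi'\,dy=\frac1\alpha\int_0^\infty\frac{s\,e^{-\alpha s}}{2\sinh(s/2)}\,ds=F(z).$$
Using $Hy=t$, $(y,y)=\pi^2/3$ and $(y,t)=1$, we also get
$$(y,Gy)=\frac{\pi^2/3-F}{iz},\qquad (t,Gt)=1-izF .$$
The second equation of (C.2) now gives $U=\sum_fF(z_f)\big/\big[6+i\sum_fz_fF(z_f)\big]$. The third gives (21).

**Charge transport.** Here we take $u=u_Q/m$. Neutrality and (7) give $|\ell_Q(\phi)|\le Cm^2\|\phi\|$, so $\|u\|\le Cm$. The condition $\ell_P=0$ bounds $U$. By (C.1), each $u_f$ tends along a subsequence to a constant $u_f^\infty$ on the scale $y=O(1)$. In the limit, $\ell_P=0$ reads $\sum_fu_f^\infty=0$.

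We test with $(\omega(y)-\text{const})/x$, choosing the constant so that $\ell_P=0$. The source and magnetic terms are then $O(m)$, while the collision term is $O(m^2)$. This gives $\chi_f'=U$ in the limit. Variation of $U$ gives $\sum_f(u_f^\infty-U)=0$, so $U=0$.

Finally, testing with constants whose sum over flavours vanishes gives
$$(2+iq_fbm)\,u_f^\infty=q_f+\text{const}.$$
The unique solution is $u_u^\infty=-2u_d^\infty=-2u_s^\infty=(3+ibm/2)^{-1}$. Since $K_{QQ}/m^4\to\sum_fq_fu_f^\infty=u_u^\infty$, eq. (20) follows.
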